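\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}

\newcommand{\x}{\mathbf{x}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Wi}{\mathbb{W}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\pf}{\noindent\underline{Proof}\quad}
\newcommand{\fin}{$\;\diamond$\par\medskip}

\begin{document}

\begin{center}
{\LARGE\bf A Necessary and Sufficient Condition\\[2pt]
in the Central Limit Theorem\\[6pt] for Relativistic Diffusions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
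\end{center}
\medskip

\begin{quote}\small\sl
{\bf Abstract}: Angst and Franchi proved a functional central limit theorem for the position of a class of Minkowskian diffusions, under hypotheses which make the momentum exponentially ergodic. We determine exactly when its conclusion holds, in every dimension and for every normalisation. The coefficients are arbitrary continuous functions defining a non-degenerate, non-explosive momentum, which may be null recurrent or transient. We also show that, for the normalisation $\sqrt t$, convergence in law of the process forces the convergence of the normalised mean square displacement, from every starting point.
\end{quote}

\section{Introduction}

The Relativistic Ornstein--Uhlenbeck Process of Debbasch, Mallick and Rivet [DMR] and the relativistic Brownian motion of Dunkel and H\"anggi [DH] model a particle in a heat bath. Angst and Franchi [AF] placed both in a single class, given by the system $(\star)$ of Section \ref{sec.class}: the momentum $\p_t$ is a rotationally invariant diffusion in $\R^d$, and the position solves $d\x_t=f(|\p_t|)\,\p_t\,dt$. Assuming a uniform inward drift and a growth bound on $f$, they proved that $(t^{-1/2}\x_{at})_{a\ge0}$ converges to a Brownian motion and that $t^{-1}\E|\x_t|^2$ converges. Their hypotheses imply a spectral gap [A].

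Weaker conditions are known when the momentum has an equilibrium distribution. The theory of Bhattacharya [Bh] and Kipnis and Varadhan [KV] was developed for slowly mixing diffusions by Cattiaux, Chafa\"\i\ and Guillin [CCG]. Equilibria with power tails, including a critical case with normalisation $\sqrt{t\log t}$, were treated by Cattiaux, Nasreddine and Puel [CNP], by Fournier and Tardif [FT], and in dimension one by B\'ethencourt [Be]. Converse results exist for stationary Markov chains. Peligrad and Utev [PU] showed that, for reversible chains, the functional and the conditional central limit theorems are equivalent. Recently Brown, Rosenthal and Zhou [BRZ] characterised the $\sqrt n$ central limit theorem for ergodic chains through the Poisson equation. All these results rest on an invariant probability. Without one, limit theorems for additive functionals are known under regular variation or other asymptotic assumptions on the underlying process; see [HL], [KKM].

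We give here a necessary and sufficient condition for the whole class $(\star)$, with no assumption of recurrence, growth, sign or regular variation. Let $\x_0=0$, let $T_R$ be the hitting time of $R$ by $|\p_t|$, and set
\[ U(R):=\E_0[T_R],\qquad V(R):=\E_0\big[|\x_{T_R}|^2\big],\qquad R_t:=U^{-1}(t), \]
where the index of $\E$ is the initial momentum. The conditions are:
\begin{itemize}
\item[(C1)] $t\mapsto V(R_t)$ is regularly varying of index $1$ at infinity;
\item[(C2)] $\sup_{|\p|\le R}\big|\E_\p[\x_{T_R}]\big|^2=o(V(R))$ as $R\to\infty$;
\item[(C3)] $d=1$, or $\sup_{|\p|\le R}\big|\E_\p\int_0^{T_R}(\p_s/|\p_s|)\,ds\big|=o(U(R))$ as $R\to\infty$.
\end{itemize}
They are analytic conditions on the coefficients: Section \ref{sec.aux} expresses each quantity by quadratures from one solution of a linear ordinary differential equation. In Section \ref{sec.behav} we obtain the following.

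\medskip\noindent
{\bf Theorem \ref{the.main}}\quad{\it Let the coefficients of $(\star)$ be continuous, with non-degenerate noise and no explosion. There exist a starting point and a normalisation $N(t)>0$ such that $(\x_{at}/N(t))_{a\ge0}$ converges in law in $C(\R_+,\R^d)$ to a standard Brownian motion, if and only if {\rm(C1), (C2), (C3)} hold. Then $N(t)^2\sim V(R_t)/d$, and the convergence holds from every starting point.}

\medskip
The convergence of the variance needs no further hypothesis.

\medskip\noindent
{\bf Corollary \ref{cor.main}}\quad{\it If, from one starting point, $(t^{-1/2}\x_{at})_{a\ge0}$ converges in law to $\Sigma$ times a standard Brownian motion, with $\Sigma>0$, then $t^{-1}\E|\x_t|^2\to d\,\Sigma^2$ from every starting point.}

\medskip
In Section \ref{sec.ex} we show that, for an ergodic momentum, the three conditions reduce to the slow variation of a single integral. This contains the theorem of [AF]. For isotropic forces, it also removes an additional assumption made in the critical case of [FT]. We then give relativistic diffusions with transient or null recurrent momentum which obey the central limit theorem, and examples showing that neither (C2) nor (C3) can be dropped. As in [AF], our subject is the convergence of the whole process; we do not characterise the convergence of a single marginal.

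Two longer proofs, for the necessity of the conditions and for the variance, are postponed to Sections \ref{sec.nec} and \ref{sec.var}.

\section{The class of Minkowskian diffusions}\label{sec.class}

Fix $d\ge1$ and $\beta>0$. Write $r=|\p|$ and $\Theta=\p/r$, with $\Theta=0$ at the origin. In the rest frame of the bath, the position and the momentum of the particle solve
\[ (\star)\qquad\left\{\begin{array}{l}
d\x_t=f(r_t)\,\p_t\,dt,\\[3pt]
d\p_t=-b(r_t)\,\p_t\,dt+\sigma(r_t)\big(\beta[1+\eta(r_t)^2]\big)^{-1/2}\big[d\mathbf W_t+\eta(r_t)\,\Theta_t\,dw_t\big],
\end{array}\right. \]
where $\mathbf W$ and $w$ are independent Brownian motions in $\R^d$ and $\R$. Set $g(r):=2rb(r)/\sigma(r)^2$. Besides continuity, [AF] assumes, for some $\e>0$:
\[ (\mathcal H)\qquad \sigma\ge\e;\qquad g(r)\ge\e\ \text{ for large }r;\qquad f(r)=o(e^{\e'r})\ \text{ for some }\e'<\beta\e/2. \]
Throughout this article we assume only:
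\[ (\mathcal H_0)\qquad f,b,\sigma,\eta\ \text{ are continuous on }\R_+;\qquad\sigma>0;\qquad(\p_t)\ \text{ does not explode}. \]

The diffusion matrix is locally bounded, locally uniformly elliptic, and continuous except perhaps at the origin. The martingale problem for a bounded, uniformly elliptic matrix with one point of discontinuity is well posed [CEF]. By localisation and Girsanov's theorem, $(\star)$ thus defines a unique strong Markov family $(\P_\p)$. By Krylov's estimates ([Kr], Chapter 2), the momentum spends no time at the origin, and It\^o's formula applies to functions with a locally Lipschitz gradient. By uniqueness, $(\P_\p)$ is equivariant under the orthogonal group $O(d)$. We take $\x_0=0$, and write $\E_r$ for expectations which depend only on $r=|\p|$.

For $r>0$ set
\begin{gather*}
\om(r):=\exp\Big[\int_1^r\frac{(d-1)\,ds}{s[1+\eta(s)^2]}-\beta\int_0^rg\Big],\qquad
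m:=\frac{2\beta\,\om}{\sigma^2},\qquad S(r):=\int_1^r\frac{ds}{\om(s)},\\
\kappa(r):=\frac{\sigma(r)^2}{\beta[1+\eta(r)^2]\,r^2},\qquad \ell:=\frac{d-1}2,\qquad k:=\ell\,\kappa\,m,\qquad v(r):=rf(r).
\end{gather*}
Then $d\x_t=v(r_t)\Theta_t\,dt$, and the generator of the momentum is
\[ \mathcal A=m^{-1}\partial_r(\om\,\partial_r)+\tfrac12\,\kappa\,\Delta_{\mathbb S^{d-1}}. \]
So $S$ is a scale function of $(r_t)$ and $m$ is its speed density. The letter $c$ denotes constants which may change from line to line, and $\|\cdot\|_R$ is the supremum norm on $[0,R]$. Near the origin we have
\begin{equation}\label{f.zero}
\om(s)\le c\,\om(r)\quad\text{and}\quad|\om'(r)|\le c\,\om(r)/r\qquad\text{for }0<s\le r\le1.
\end{equation}

Given a positive function $N$, we study the process $\X^t_a:=\x_{at}/N(t)$, $a\ge0$. The sign $\Rightarrow$ denotes convergence in law, $C(\R_+,\R^d)$ carries the topology of uniform convergence on compact sets, and $\B$ is a standard Brownian motion in $\R^d$.

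\section{Asymptotic behaviour of the process $(\X^t_a)_{a\ge0}$}\label{sec.behav}

We use the classical martingale approximation, as in [Bh], [KV], [AF], with two changes. The Poisson equation is solved in a ball which grows with $t$, and the ergodic theorem is replaced by a comparison of potentials (Lemma \ref{lem.lln}).

\subsection{Auxiliary functions}\label{sec.aux}

For a locally bounded Borel function $j$ on $\R_+$, set
\[ U_j(r):=\int_0^r\frac{d\rho}{\om(\rho)}\int_0^\rho j\,m. \]
By \eqref{f.zero}, $U_j'=O(r)$ and $U_j''=O(1)$ near $0$. So It\^o's formula applies, and $U_j(r_s)-\int_0^sj(r_u)\,du$ is a local martingale. For $|\p|\le R$ this gives
\begin{equation}\label{f.dyn}
\E_\p\int_0^{T_R}j(r_s)\,ds=U_j(R)-U_j(|\p|),
\end{equation}
so that $U=U_1$. For $j\ge0$ it also gives
\begin{equation}\label{f.hit}
U_j(R)\,\P_\p(T_R\le s)\le U_j(|\p|)+\E_\p\int_0^sj(r_u)\,du,\qquad \E_\p U(r_s)\le U(|\p|)+s.
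\end{equation}
In particular non-explosion means $U(\infty)=\infty$ (Feller's test), and $R_t$ is well defined. We have $\E_\p T_R\le U(R)$, whence $\E_\p T_R^2\le2U(R)^2$ by the Markov property.

\begin{lem}\label{lem.zeta}
The equation $(\om\zeta')'=k\zeta$ has a solution on $(0,\infty)$ with $\zeta(r)\sim r$ near $0$, such that $\om\zeta'$ is positive and non-decreasing. For $j$ continuous on $\R_+$ and $R>0$, set
\[ \Psi_Rj(r):=\zeta(r)\int_r^R\frac{d\rho}{\om(\rho)\zeta(\rho)^2}\int_0^\rho\zeta\,j\,m,\qquad r\ge0. \]
Then $\psi=\Psi_Rj$ solves $(\om\psi')'-k\psi=-jm$, and $\psi(r_s)\Theta_s+\int_0^sj(r_u)\Theta_u\,du$ is a local martingale.
\end{lem}
\pf Following [AF], where the construction is credited to R.~Sch\"afke, put $\zeta=r\phi$. Since $\om'-kr=-rbm$, the equation becomes $(r^2\om\phi')'=r^2bm\phi$. By \eqref{f.zero}, Picard iteration solves the Volterra equation
\[ \phi(r)=1+\int_0^r\frac{d\rho}{\rho^2\om(\rho)}\int_0^\rho s^2\,(b\,m\,\phi)(s)\,ds, \]
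with $\phi'=O(r)$ and $\phi''=O(1)$ near $0$. Thus $\zeta$ and $\zeta'$ are positive near $0$. They remain so, because $(\om\zeta')'=k\zeta$ and $k\ge0$.

The function $u=\psi/\zeta$ satisfies $(\om\zeta^2u')'=-\zeta jm$, which is the equation stated for $\psi$. By \eqref{f.zero}, $u'=O(1)$ and $u''=O(1/r)$ near $0$. Hence $\psi(r)\Theta=(\phi u)(r)\,\p$ has a locally Lipschitz gradient, and its image by $\mathcal A$ is $-j(r)\Theta$.\fin

Set $\psi_R:=\Psi_Rv$ and $\chi_R:=\Psi_R1$. For $\p=r\Theta$ with $r\le R$, optional stopping gives
\begin{equation}\label{f.rep}
\E_\p[\x_{T_R}]=\psi_R(r)\,\Theta,\qquad \E_\p\int_0^{T_R}\Theta_s\,ds=\chi_R(r)\,\Theta.
\end{equation}
So (C2) reads $\|\psi_R\|_R^2=o(V(R))$, and for $d\ge2$, (C3) reads $\|\chi_R\|_R=o(U(R))$.

We call \emph{corrector} any function $\psi=\psi_1+\la\zeta$, $\la\in\R$. Thus $\psi_R$ is the corrector which vanishes at $R$. For any corrector, $\M_s:=\x_s+\psi(r_s)\Theta_s$ is a local martingale, with matrix bracket
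\[ d\langle\M\rangle_s=\Big[\beta^{-1}(\sigma\psi')^2(r_s)\,\Theta_s\Theta_s^{T}+(\kappa\psi^2)(r_s)\,(I-\Theta_s\Theta_s^{T})\Big]ds. \]
Its trace is $A_s:=\int_0^sq(r_u)\,du$, where $q:=2(\om\psi'^2+k\psi^2)/m$ is continuous on $\R_+$. By \eqref{f.dyn}, $U_q(r)=\E_0|\x_{T_r}+\psi(r)\Theta_{T_r}|^2$, whence
\begin{equation}\label{f.comp}
\big|\sqrt{U_q(r)}-\sqrt{V(r)}\,\big|\le|\psi(r)|.
\end{equation}
Write $q_R$ for the function $q$ attached to $\psi_R$. Since $\om\psi'^2+k\psi^2=(\om\psi\psi')'+v\psi m$, we get
\begin{equation}\label{f.V}
V(R)=U_{q_R}(R)=2\int_0^R\frac{d\rho}{\om(\rho)}\int_0^\rho v\,\psi_R\,m.
\end{equation}

\subsection{Polar decomposition of the momentum}\label{sec.polar}

Let $d\ge2$. Define the angular clock by $C(s,s'):=\int_s^{s'}\kappa(r_u)\,du$ if $r$ does not vanish on $[s,s']$, and $C(s,s'):=\infty$ otherwise. By the form of $\mathcal A$ and uniqueness in law, up to the first zero of $r$ we have $\Theta_s=\widetilde\Theta_{C(0,s)}$, where $\widetilde\Theta$ is a spherical Brownian motion independent of the $\sigma$-field $\mathcal R$ generated by the radial path. From that zero on, the law of the process given $\mathcal R$ and the past is $O(d)$-invariant.

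Let $Y_s:=\Theta_s\Theta_s^T-I/d$, with $Y_s:=0$ if $r_s=0$. Spherical harmonics of degrees $1$ and $2$ have eigenvalues $-\ell$ and $-d$ for $\frac12\Delta_{\mathbb S^{d-1}}$. Therefore, for $s\le s'$,
\begin{equation}\label{f.harm}
\E_\p[\Theta_s\,|\,\mathcal R]=e^{-\ell C(0,s)}\,\Theta_0,\qquad
\E_\p[\operatorname{tr}(Y_sY_{s'})\,|\,\mathcal R]=(1-d^{-1})\,e^{-dC(s,s')}\le e^{-\ell C(s,s')}.
\end{equation}
In particular
\begin{equation}\label{f.chi}
\chi_R(r)=\E_r\int_0^{T_R}e^{-\ell C(0,s)}\,ds\qquad\text{for }r\le R.
\end{equation}

\subsection{Asymptotic study of the martingales}

\begin{lem}\label{lem.lln}
Let $j_1,j_2\ge0$ be continuous, with $\|U_{j_1}-U_{j_2}\|_R\le\e$. Then for $|\p|\le R$,
\[ \Big\|\sup_{s\le T_R}\Big|\int_0^s(j_1-j_2)(r_u)\,du\Big|\,\Big\|_{L^2(\P_\p)}\le4\sqrt{\e\,U_{j_1+j_2}(R)}+2\e. \]
\end{lem}
\pf Let $j=j_1-j_2$ and $L_s=\int_0^sj(r_u)\,du$. By the Markov property and \eqref{f.dyn},
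\[ \E_\p[L_{T_R}^2]=2\,\E_\p\int_0^{T_R}j(r_s)\,[U_j(R)-U_j(r_s)]\,ds\le4\e\,U_{j_1+j_2}(R). \]
For $s\le T_R$, the martingale closed by $L_{T_R}$ equals $L_s+U_j(R)-U_j(r_s)$, which is within $2\e$ of $L_s$. Doob's inequality concludes.\fin

\begin{prop}\label{pro.suf}
Assume {\rm(C1), (C2), (C3)}, and let $N(t)^2\sim V(R_t)/d$. Then $\X^t\Rightarrow\B$ under $\P_{\p(t)}$, for any starting points such that $U(|\p(t)|)=O(t)$.
\end{prop}
\pf Suppose $U(|\p(t)|)\le K_0t$. Fix $K>K_0$, let $R:=R_{Kt}$, and use the corrector $\psi_R$.

\emph{The trace of the bracket.} The function $V$ is continuous. By (C1) and the uniform convergence theorem ([BGT], Theorem 1.5.2), $V(R_{at})/V(R_t)\to a$ uniformly for $a\in[0,K]$. With \eqref{f.comp} and (C2), this yields
\begin{equation}\label{f.unif}
\big\|U_{q_R}/V(R_t)-U/t\big\|_R\longrightarrow0.
\end{equation}
Lemma \ref{lem.lln}, with $j_1=q_R/V(R_t)$ and $j_2=1/t$, then gives
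\begin{equation}\label{f.trace}
\sup_{s\le T_R}\big|A_s/V(R_t)-s/t\big|\longrightarrow0\quad\text{in probability}.
\end{equation}

\emph{Isotropy.} We have $\langle\M\rangle_s=(A_s/d)\,I+\int_0^s\tilde q(r_u)Y_u\,du$, where $\tilde q=\beta^{-1}(\sigma\psi_R')^2-\kappa\psi_R^2$. The last integral vanishes if $d=1$. If $d\ge2$, then $|\tilde q|\le q_R$. Fix $a>0$ and let $\tau=at\wedge T_R$. By \eqref{f.harm}, for the Hilbert--Schmidt norm,
\begin{equation}\label{f.iso}
V(R_t)^{-2}\,\E\Big[\Big|\int_0^\tau\tilde q(r_u)Y_u\,du\Big|^2\,\Big|\,\mathcal R\Big]\le2\,V(R_t)^{-2}\iint_{s<s'<\tau}e^{-\ell C(s,s')}\,dA_s\,dA_{s'}.
\end{equation}
Cut $[0,at]$ into $n$ equal cells. For each cell $[s_1,s_2]$, the Markov property, \eqref{f.chi} and (C3) give
\[ \E\big[e^{-\ell C(s_1,s_2)};\,s_2<T_R\big]\le\frac n{at}\,\|\chi_R\|_R\longrightarrow0. \]
By \eqref{f.trace}, the pairs $(s,s')$ separated by a whole cell therefore contribute $o(1)$ in probability to the right side of \eqref{f.iso}. The other pairs contribute at most $3a^2/n+o(1)$. As $n$ is arbitrary, \eqref{f.iso} tends to $0$ in probability. Hence, in every dimension,
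\[ N(t)^{-2}\langle\M\rangle_{at\wedge T_R}-\big(a\wedge(T_R/t)\big)I\longrightarrow0\quad\text{in probability}. \]

\emph{Conclusion.} Continue the martingale $a\mapsto(\M_{at}-\M_0)/N(t)$ after time $T_R/t$ by an independent Brownian motion. The resulting continuous martingale has bracket tending to $aI$ in probability, so it converges in law to $\B$ ([EK], Theorem 7.1.4). On the event $\{T_R>at\}$, it differs from $\X^t$ on $[0,a]$ by at most $2\|\psi_R\|_R/N(t)$, which tends to $0$. By \eqref{f.hit}, this event has probability at least $1-(K_0+a)/K$. Let $K\to\infty$.\fin

\subsection{Main result}

The converse is more delicate. Its hypothesis concerns only the law of $\x$, from one starting point, whereas $T_R$ need not give a stopping time of the limit. We prove it in Section \ref{sec.nec}.

\begin{prop}\label{pro.nec}
If $\X^t\Rightarrow\B$ from one starting point, then {\rm(C1), (C2), (C3)} hold and $N(t)^2\sim V(R_t)/d$.
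\end{prop}

Propositions \ref{pro.suf} and \ref{pro.nec} together give the main result.

\begin{theo}\label{the.main}
Let $(\x_t,\p_t)$ solve $(\star)$ under $(\mathcal H_0)$. The following are equivalent.
\begin{itemize}
\item[\rm(a)] For some starting point and some function $N>0$, $(\x_{at}/N(t))_{a\ge0}\Rightarrow\B$ in $C(\R_+,\R^d)$ as $t\to\infty$.
\item[\rm(b)] Conditions {\rm(C1), (C2), (C3)} hold.
\end{itemize}
In that case $N(t)^2\sim V(R_t)/d$, and the convergence holds from every starting point, and even from starting points $\p(t)$ with $U(|\p(t)|)=O(t)$. In particular, for $\Sigma>0$, we have $(t^{-1/2}\x_{at})_{a\ge0}\Rightarrow\Sigma\B$ if and only if
\[ \frac{V(R)}{U(R)}\to d\,\Sigma^2,\qquad\frac{\|\psi_R\|_R^2}{U(R)}\to0,\qquad\text{and, when }d\ge2,\quad\frac{\|\chi_R\|_R}{U(R)}\to0. \]
\end{theo}

The second moment at a fixed time is sensitive to rare visits to very large radii. These are controlled in Section \ref{sec.var}, where we prove the following.

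\begin{prop}\label{pro.var}
If $V(R)/U(R)\to D\in\R_+$ and $\|\psi_R\|_R^2=o(U(R))$, then $t^{-1}\E_\p|\x_t|^2\to D$ for every $\p$.
\end{prop}

With Theorem \ref{the.main}, it gives at once:

\begin{cor}\label{cor.main}
Under $(\mathcal H_0)$, if $(t^{-1/2}\x_{at})_{a\ge0}\Rightarrow\Sigma\B$ from one starting point, with $\Sigma>0$, then $t^{-1}\E_\p|\x_t|^2\to d\,\Sigma^2$ for every $\p$.
\end{cor}

\section{Behaviours with and without an equilibrium}\label{sec.ex}

\subsection{Ergodic momentum}

Set
\[ Z:=\int_0^\infty m,\qquad J(R):=\int_0^R\Big(\int_0^r\zeta\,v\,m\Big)^2\frac{dr}{\om(r)\zeta(r)^2}. \]

\begin{prop}\label{pro.erg}
Assume $(\mathcal H_0)$, $Z<\infty$ and $f\not\equiv0$. Then {\rm(a)} holds if and only if $t\mapsto J(R_t)$ is slowly varying, and in that case
\[ N(t)^2\sim\frac{2\,t\,J(R_t)}{d\,Z}. \]
In particular $(t^{-1/2}\x_{at})_{a\ge0}\Rightarrow\Sigma\B$ for some $\Sigma>0$ if and only if $J(\infty)<\infty$, and then $\Sigma^2=2J(\infty)/(dZ)$. A sufficient condition for this is $\int_1^\infty|v|\sqrt S\,m<\infty$.
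\end{prop}
\pf As $dU/dS=\int_0^rm$ and $U(\infty)=\infty$, we have $S(\infty)=\infty$ and $U\sim ZS$. Since $J$ is monotone, $J(R_t)$ is slowly varying if and only if $J\circ S^{-1}$ is. The function $\zeta$ is increasing and convex in the variable $S$. So $\zeta\to\infty$, and $\zeta/(\om\zeta')\le S+c$ on $[1,\infty)$. By dominated convergence $\zeta(\rho)^{-1}\int_0^\rho\zeta m\to0$, whence
\[ \|\chi_R\|_R\le\int_0^R\frac{d\rho}{\om(\rho)\zeta(\rho)}\int_0^\rho\zeta\,m=o(S(R)). \]
Thus (C3) always holds.

Let $\En_\rho(h):=\int_0^\rho(\om h'^2+kh^2)$. If $h$ is a corrector, or is Lipschitz and vanishes near $0$, an integration by parts gives
\begin{equation}\label{f.ground}
\En_\rho(h)=\int_0^\rho\om\,\zeta^2\big((h/\zeta)'\big)^2+\frac{\om\zeta'}\zeta(\rho)\,h(\rho)^2.
\end{equation}
For $h=\psi_R$ the integral equals $J(\rho)$. Since $\En_\rho$ increases with $\rho$, we deduce
\begin{equation}\label{f.sand}
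J(\rho)\le\En_\rho(\psi_R)\le J(R),\qquad\psi_R(\rho)^2\le(S(\rho)+c)\,(J(R)-J(\rho))\qquad(1\le\rho\le R).
\end{equation}
As $\psi_R=\psi_1+\psi_R(1)\zeta/\zeta(1)$, both $\psi_R^2$ and $q_R$ are $O(J(R))$ on $[0,1]$. By \eqref{f.V},
\[ V(R)=2\int_1^R\En_\rho(\psi_R)\,dS(\rho)+O(J(R)). \]

Suppose that $J\circ S^{-1}$ is slowly varying. Use \eqref{f.sand} separately for $S(\rho)\le\e S(R)$ and $S(\rho)>\e S(R)$, and let $\e\to0$. This gives $V(R)\sim2S(R)J(R)$ and $\|\psi_R\|_R^2=o(V(R))$, hence (C1), (C2) and the formula for $N$.

Conversely, assume (C1) and (C2), and set $e_R:=V(R)/(2S(R))$. By \eqref{f.unif} with $K=1$, $U_{q_R}/V(R)-S/S(R)\to0$ uniformly on $[1,R]$. In the variable $S$, the function $U_{q_R}$ is convex, with derivative $2\En_\rho(\psi_R)$. So $\En_\rho(\psi_R)\sim e_R$ when $S(\rho)=\la S(R)$, for each fixed $\la\in(0,1)$. For such $\rho$, define $\rho'$ by $S(\rho')=S(\rho)/2$. Let $h$ be the product of $\psi_R$ with the function which is $0$ on $[0,\rho']$, affine in $S$ on $[\rho',\rho]$, and $1$ at $\rho$. Applying \eqref{f.ground} to $\psi_R$ and to $h$, we get
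\[ 0\le\En_\rho(\psi_R)-J(\rho)\le\En_\rho(h)\le2\big[\En_\rho(\psi_R)-\En_{\rho'}(\psi_R)\big]+\frac{4\|\psi_R\|_R^2}{S(\rho)}=o(e_R). \]
Thus $J(S^{-1}(\la S(R)))\sim e_R$ for every $\la\in(0,1)$, and $J\circ S^{-1}$ is slowly varying.

Finally $J(R)=\En_R(\psi_R)=\int_0^Rv\,\psi_R\,m$. If $\int_1^\infty|v|\sqrt S\,m<\infty$, the above bounds on $\psi_R$ give $J(R)=O(\sqrt{J(R)})$, so $J$ is bounded.\fin

Under $(\mathcal H)$ we have $m\le c\,\om$, and $\om(r)/\om(\rho)\le(r/\rho)^{d-1}e^{-\beta\e(r-\rho)}$ for large $\rho\le r$. Hence $Z<\infty$, $U(\infty)=\infty$, and $|v|\sqrt S\,m\le r^ce^{(\e'-\beta\e/2)r}$ for large $r$. This recovers the theorem of [AF], with the same constant.

\subsection{A critical heavy-tailed equilibrium}

Let $d\ge2$, $\beta=\sigma=f=1$, $\eta=0$ and $b(r)=(d+4)\Gamma'(r)/(2r\Gamma(r))$, where $\Gamma>0$ is $C^1$, $\Gamma(r)\sim r$ at infinity, and $b$ is continuous at $0$. This is the isotropic critical case of [FT]. Finite-dimensional convergence is proved there under the further assumption $\int_1^\infty r^{-1}|r\Gamma'/\Gamma-1|^2dr<\infty$, which the authors report being unable to remove. We do not need it.

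Up to a constant factor, which does not affect $J/Z$, we have $\om=r^{d-1}\Gamma^{-d-4}\sim r^{-5}$ and $m=2\om$. The positive function $z=r^6\om\zeta'/\zeta$ solves
\[ rz'=6z+(d-1)\,r^5\om-z^2/(r^5\om). \]
By comparison, $z$ tends to the positive root $\gamma=3+\sqrt{d+8}$ of $z^2=6z+d-1$. So $\zeta$ is regularly varying of index $\gamma$, and Karamata's theorem gives $\int_0^r\zeta vm\sim2r^{-3}\zeta(r)/(\gamma-3)$. Hence $J(R)\sim4\log R/(d+8)$, while $\log R_t\sim\frac16\log t$. By Proposition \ref{pro.erg}, $\X^t\Rightarrow\B$ in $C(\R_+,\R^d)$, with
\[ N(t)^2=\frac{2\,t\log t}{3\,d\,(d+8)\int_0^\infty r^{d-1}\Gamma(r)^{-d-4}\,dr}. \]

\subsection{Relativistic diffusions without equilibrium}

Let $d\ge2$ and $f=(1+r^2)^{-1/2}$, the relativistic relation between momentum and velocity. Take $\sigma^2=1+r^2$, $\eta=0$, and $b$ constant with $2\beta b\le d-2$. Then $\om=r^{d-1}(1+r^2)^{-\beta b}$ and $Z=\infty$. The momentum does not explode. It is null recurrent if $2\beta b=d-2$, and transient otherwise.

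Since $\kappa=(1+r^{-2})/\beta$, \eqref{f.chi} gives $0\le\psi_R\le\chi_R\le\beta/\ell$ on $[0,R]$. Hence $\psi_R\le c\min(r,1)$ there, uniformly in $R\ge1$. Integrating twice the equation of $\psi_R$ gives $\ell\,U_{\kappa\psi_R}(R)=U_v(R)$. As $Z=\infty$, we have $U_j=o(U)$ whenever $j\to0$ at infinity and $j=O(1/r)$ near $0$. Since $v\to1$ and $\kappa\to1/\beta$, it follows from \eqref{f.V} that $V\sim2\beta U/\ell$. So Theorem \ref{the.main} and Corollary \ref{cor.main} apply, with
\[ \Sigma^2=\frac{4\beta}{d(d-1)}. \]

\subsection{Neither (C2) nor (C3) can be dropped}

Take $\beta=\sigma=1$ and $b=\eta=0$. The momentum is then a Brownian motion, $U(R)=R^2/d$ and $\zeta(r)=r$.

Let $d=1$ and $f=1/(1+r^2)$. Then $\psi_R(r)=2r\int_r^R(\rho-\arctan\rho)\rho^{-2}d\rho$, so $\psi_R(uR)/R$ tends from below to $2u\log(1/u)$ for $0<u<1$. By \eqref{f.V}, $V(R)\sim6R^2$. Only (C2) fails.

Let $d\ge2$, and choose $f$ so that $\sin r$ is a corrector. Then $\|\psi_R\|_R\le2$, and $V\sim U/2$ by \eqref{f.comp}. But $\chi_R(r)=2r(R-r)/(d+1)$. Only (C3) fails.

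\section{Proof of Proposition \ref{pro.nec}}\label{sec.nec}

Assume $\X^t\Rightarrow\B$ under $\P_{\p_0}$. For fixed $s$, $\x_s/N(t)=\X^t_{s/t}$ tends to $0$ in probability. As $\x$ is not identically zero, $N(t)\to\infty$. By $O(d)$-equivariance and the strong Markov property at $T_{|\p_0|}$, we then have $\X^t\Rightarrow\B$ under $\P_0$ as well. By convergence of types,
\begin{equation}\label{f.types}
N(\la t)^2/N(t)^2\longrightarrow\la\qquad\text{for all }\la>0.
\end{equation}
The main point is to prove (C3) and
\begin{equation}\label{f.goal}
\|\psi_{R_t}\|_{R_t}=o(N(t)).
\end{equation}

\subsection{Tightness and moments from other starting points}

Call a sequence $(t_n,\p^n)$ \emph{admissible} if $t_n\to\infty$ and $U(|\p^n|)=O(t_n)$. For a path $z$, set $\vartheta_az:=z(a+\cdot)-z(a)$.

\begin{lem}\label{lem.tight}
Along any admissible sequence, the laws of $\X^{t_n}$ under $\P_{\p^n}$ are tight. Moreover, for $t$ large and all $|\p|\le R_t$,
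\[ \E_\p\Big[\sup_{s\le T_{R_t}}|\x_s|^4\Big]\le c\,N(t)^4. \]
\end{lem}
\pf Under $\P_0$, the variables $a_n=T_{|\p^n|}/t_n$ have bounded means, so the processes $\vartheta_{a_n}\X^{t_n}$ are tight. Their laws are those of $O\X^{t_n}$ under $\P_{\p^n}$, where $O$ is independent and uniform in $O(d)$. This group being compact, the first claim follows.

Since $\E_\p T_{R_t}\le t$, the first claim provides $\la$ and $t_0$ such that
\[ \P_\p\Big(\sup_{s\le T_{R_t}}|\x_s|\ge\la N(t)\Big)\le\tfrac12\qquad\text{for }t\ge t_0,\ |\p|\le R_t; \]
otherwise tightness would fail along some admissible sequence. As in the classical John--Nirenberg argument, the strong Markov property then bounds by $2^{-n}$ the probability of reaching $n\la N(t)$.\fin

\subsection{The case $d\ge2$}

While the angular clock hardly advances, the particle moves almost along a line. A Brownian limit forbids this.

\begin{lem}\label{lem.clock}
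For $0<a<a'$, $C(at,a't)\to\infty$ in $\P_0$-probability.
\end{lem}
\pf For $0<\e\le1/16$, let $\mathcal T_\e$ be the set of continuous paths $z$ on a compact interval, started at $0$, which stay within distance $2\e^{1/4}\sup|z|$ of some line through $0$. This set is closed and invariant under dilations. Its Wiener measure $\pi(\e)$ does not depend on the length of the interval, and $\pi(\e)\to0$ as $\e\to0$, because $d\ge2$.

We first show that, for all $\p$ and $s$,
\begin{equation}\label{f.tube}
\P_\p\big(C(0,s)\le\e,\ \x|_{[0,s]}\notin\mathcal T_\e\big)\le c\sqrt\e,
\end{equation}
with $c$ depending only on $d$. Let $y_u=\int_0^uv(r_{u'})\,du'$ and $y^*=\sup_{u\le s}|y_u|$. Condition on a radial path with $C(0,s)\le\e$. On $[0,s]$, $\Theta$ is then the sum of a martingale with total bracket at most $2\ell\e$ and a process with variation at most $\ell\e$. Moreover
\[ \x_u-y_u\Theta_0=y_u(\Theta_u-\Theta_0)-\int_0^uy\,d\Theta. \]
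By Doob's inequality, the supremum over $u\le s$ of the norm of this quantity has conditional second moment at most $c\,\e\,(y^*)^2$. So it is at most $\e^{1/4}y^*$, outside an event of conditional probability at most $c\sqrt\e$. In that case $\sup_{u\le s}|\x_u|\ge y^*/2$, and $\x|_{[0,s]}\in\mathcal T_\e$. This proves \eqref{f.tube}.

Suppose now that $\P_0(C(at,a't)\le K)\ge2\delta>0$ along a sequence $t\to\infty$. Cut $[a,a']$ into $n$ equal intervals, and let $\e=2K/n$. On the above event, the clock increases by at most $\e$ on at least half of them. So along a subsequence, one fixed interval $[a_1,a_2]$ satisfies $\P_0(C(a_1t,a_2t)\le\e)\ge\delta$. By \eqref{f.tube} and the Markov property, the restriction of $\vartheta_{a_1}\X^t$ to $[0,a_2-a_1]$ lies in $\mathcal T_\e$ with probability at least $\delta-c\sqrt\e$. As $\mathcal T_\e$ is closed, $\pi(\e)\ge\delta-c\sqrt\e$, which is false for large $n$.\fin

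Let $R=R_t$, and for $\delta>0$ set $\gamma_t(\delta):=\sup_{r\le R}\E_re^{-\ell C(0,\delta t)}$. By the strong Markov property, $\E_re^{-\ell C(0,\delta t)}=\E_0e^{-\ell C(T_r,T_r+\delta t)}$. Hence, for any $K$,
\[ \gamma_t(\delta)\le\P_0(T_R>Kt)+\sum_{1\le i\le1+2K/\delta}\E_0\,e^{-\ell C(i\delta t/2,\,(i+1)\delta t/2)}. \]
The first term is at most $1/K$, so $\gamma_t(\delta)\to0$ by Lemma \ref{lem.clock}. By \eqref{f.chi} and the Markov property, $\|\chi_R\|_R\le\delta t+\gamma_t(\delta)\,t$. This proves (C3).

Stopping the martingale $\x_s+\psi_R(r_s)\Theta_s$ at $\delta t\wedge T_R$ and using \eqref{f.harm}, we get
\[ \|\psi_R\|_R\le\sup_{|\p|\le R}\E_\p|\x_{\delta t\wedge T_R}|+\gamma_t(\delta)\,\|\psi_R\|_R. \]
By Lemma \ref{lem.tight}, the first term divided by $N(t)$ tends to $0$, when $t\to\infty$ and then $\delta\to0$. This proves \eqref{f.goal}.

\subsection{The case $d=1$}

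Here the sign of the momentum may never be forgotten, and a different argument is needed. We show that the convergence propagates from the origin to all admissible starting points. The first step concerns only the radial process.

\begin{lem}\label{lem.prop}
Let $d=1$, let $(t_n,\p^n)$ be admissible, and let $h_n$ be Borel functions on $\R_+$ with $|h_n|\le1$. For $\operatorname{Re}\la>0$ set
\[ H_n(\la,r):=\int_0^\infty e^{-\la a}\,\E_r[h_n(r_{at_n})]\,da. \]
If $H_n(\la,0)\to0$ for all such $\la$, then $H_n(\la,|\p^n|)\to0$ for all such $\la$.
\end{lem}
\pf Let $\rho_n=|\p^n|$, which we may suppose positive, and $U(\rho_n)\le Kt_n$. Dynkin's formula for the resolvent and \eqref{f.dyn} give $H_n=H_n(\la,0)+U_{(\la H_n-h_n)/t_n}$. That is,
\[ (\om H_n')'=(\la H_n-h_n)\,m/t_n,\qquad H_n'(\la,0)=0, \]
the primes denoting derivatives in $r$. As $d=1$, $\om$ and $m$ are positive and continuous on $\R_+$. Let $y(\la,\cdot)$ and $y_\rho(\la,\cdot)$ solve $(\om y')'=\la my/t_n$, with $(y,\om y')=(1,0)$ at $0$ and $(y_\rho,\om y_\rho')=(0,1)$ at $\rho$. By variation of constants,
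\begin{equation}\label{f.vc}
H_n(\la,\rho_n)=H_n(\la,0)\,y(\la,\rho_n)-\Phi_n(\la),\qquad\Phi_n(\la):=\frac1{t_n}\int_0^{\rho_n}y_\rho(\la,\rho_n)\,h_n(\rho)\,m(\rho)\,d\rho.
\end{equation}

We use standard facts on regular Sturm--Liouville problems (see [Z]). The functions $y(\cdot,\rho_n)$ and $y_\rho(\cdot,\rho_n)$ are entire, of order at most $1/2$, with simple zeros. These zeros are the negatives of the eigenvalues, respectively of the Neumann--Dirichlet problem on $[0,\rho_n]$ and of the Dirichlet problem on $[\rho,\rho_n]$. By Hadamard's theorem,
\[ y(\la,\rho_n)=\prod_{i\ge1}(1+\la\gamma_{i,n}),\qquad y_\rho(\la,\rho_n)=\big(S(\rho_n)-S(\rho)\big)\prod_{i\ge1}\big(1+\la\gamma_{i,n}(\rho)\big), \]
where the inverse eigenvalues are listed in decreasing order. The min-max principle gives $0<\gamma_{i,n}(\rho)\le\gamma_{i,n}$. Differentiating at $\la=0$ gives $\sum_i\gamma_{i,n}=U(\rho_n)/t_n\le K$. In particular $\gamma_{i,n}\le K/i$ and $|y(\la,\rho_n)|\le e^{K|\la|}$.

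For $\gamma>0$ we have $|1+\la\gamma|^2\le(1+|\la|^2\gamma^2)\,e^{2\gamma(\operatorname{Re}\la)^+}$. Also $\int_0^{\rho_n}(S(\rho_n)-S)\,m=U(\rho_n)$. So the entire function $\Phi_n$ satisfies
\[ |\Phi_n(\la)|\le K\,e^{K(\operatorname{Re}\la)^+}\prod_i\big(1+|\la|^2\gamma_{i,n}^2\big)^{1/2}. \]
From any subsequence, extract one along which $\gamma_{i,n}\to\gamma_i$ for each $i$ and, by Montel's theorem, $\Phi_n\to\Phi$ locally uniformly. The products converge because $\gamma_{i,n}\le K/i$. Since $\sum_i\gamma_i\le K$, their limit is at most $\prod_i(1+|\la|\gamma_i)=e^{o(|\la|)}$. Thus $|\Phi(\la)|\le e^{o(|\la|)}$ on $\{\operatorname{Re}\la\le1\}$.

For $\operatorname{Re}\la>0$, \eqref{f.vc} gives $\Phi(\la)=-\lim H_n(\la,\rho_n)$, whence $|\Phi(\la)|\le1/\operatorname{Re}\la$. So $\Phi$ has exponential type zero and is bounded on the line $\operatorname{Re}\la=1$. By the Phragm\'en--Lindel\"of and Liouville theorems it is constant, hence zero.\fin

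\begin{lem}\label{lem.all}
Let $d=1$. Along any admissible sequence, $\X^{t_n}\Rightarrow\B$ under $\P_{\p^n}$.
\end{lem}
\pf Let $\Wi$ be the Wiener measure, and let $\Q$ be a limit law, which exists by Lemma \ref{lem.tight}. Let $\Lambda$ be a continuous functional with $|\Lambda|\le1$, $\Lambda(-z)=\Lambda(z)$ and $\Wi(\Lambda)=0$. Then $h^t(r):=\E_{\pm r}\Lambda(\X^t)$ does not depend on the sign, and
\[ \E_0[h^t(r_{at})]=\E_0[\Lambda(\vartheta_a\X^t)]\longrightarrow0\qquad\text{for every }a\ge0. \]
Lemma \ref{lem.prop} gives $\int_0^\infty\la e^{-\la a}\,\Q(\Lambda\circ\vartheta_a)\,da=0$ for all $\la>0$. Letting $\la\to\infty$, we get $\Q(\Lambda)=0$. This has two consequences.

First, $\Q$ and $\Wi$ agree on even functionals. So $\Wi$ is the average of $\Q$ and of its image by $z\mapsto-z$, and $\Q\le2\Wi$.

Second, as the admissible sequence was arbitrary, $h^t\to0$ uniformly on $[0,R_{Kt}]$ for each $K$. By \eqref{f.hit}, $U(r_{at_n})/t_n$ is tight under $\P_{\p^n}$. By the Markov property, under $\Q$ the even functionals of $\vartheta_az$ are therefore independent of $z|_{[0,a]}$, and have the same law as under $\Wi$.

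Let $\Delta_1,\dots,\Delta_i$, $i\ge2$, be the increments of $z$ over non-overlapping intervals, in chronological order. If $i$ is even, then $\Q(\Delta_1\cdots\Delta_i)=\Wi(\Delta_1\cdots\Delta_i)=0$. If $i$ is odd, then
\[ \Q(\Delta_1\cdots\Delta_i)=\Q(\Delta_1)\,\Wi(\Delta_2\cdots\Delta_i)=0. \]
These products span a dense subspace of the $i$-th Wiener chaos ([RY], Chapter V, \S3). So the density $d\Q/d\Wi$ lies in the sum of the chaoses of orders $0$ and $1$, and is Gaussian under $\Wi$. Being bounded, it is constant, and $\Q=\Wi$.\fin

Now let $t_n\to\infty$ and $|\p^n|\le R_{t_n}$. Along a subsequence, $(\X^{t_n},T_{R_{t_n}}/t_n)\Rightarrow(\B,\tau)$ under $\P_{\p^n}$, with $\E\tau\le1$. By Lemma \ref{lem.all}, $\E_\p\Lambda(\X^t)\to\Wi(\Lambda)$ uniformly on $\{|\p|\le R_{Kt}\}$, for every $K$ and every bounded continuous $\Lambda$. With the Markov property and \eqref{f.hit}, this shows that $\vartheta_a\B$ is independent of $(\B|_{[0,a]},\tau\wedge a)$. So $\B$ is a Brownian motion in the right-continuous filtration generated by these variables, for which $\tau$ is a stopping time. By Wald's identity $\E\B_\tau=0$. By \eqref{f.rep} and the moment bound of Lemma \ref{lem.tight}, $\psi_{R_{t_n}}(|\p^n|)/N(t_n)\to0$. This proves \eqref{f.goal}.

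\subsection{End of the proof}

Let $d\ge1$ and $R=R_t$, and work under $\P_0$. From any sequence $t\to\infty$, extract one along which $(\X^t,T_R/t)\Rightarrow(\B,\tau)$. Since $T_R/t$ has mean $1$ and second moment at most $2$, we have $\E\tau=1$. Take the corrector $\psi_R$. By \eqref{f.goal} and Lemma \ref{lem.tight}, the martingales $a\mapsto\M_{at\wedge T_R}/N(t)$ are bounded in $L^4$ and converge in law to $(\B_{a\wedge\tau})$. So this limit is a continuous martingale in its own filtration, bounded in $L^4$. The trace of its bracket, computed pathwise along dyadic partitions, is $d\times(a\wedge\tau)$. Hence
\[ V(R_t)/N(t)^2\longrightarrow\E|\B_\tau|^2=d\,\E\tau=d. \]
Now (C1) follows from \eqref{f.types}, and (C2) from \eqref{f.goal}.\fin

\section{Proof of Proposition \ref{pro.var}}\label{sec.var}

We change the corrector as the momentum reaches larger radii, rarely enough for the errors to be summable. Fix $\p$ and $\e\in(0,1)$. Choose $\rho_0>|\p|$ such that
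\begin{equation}\label{f.eps}
\|\psi_R\|_R+\big\|\sqrt V-\sqrt{DU}\big\|_R\le\e\sqrt{U(R)}\qquad\text{for all }R\ge\rho_0.
\end{equation}
In this section, the constants $c$ depend only on $D$.

\subsection{Constructing the correctors}

The function $U$ is convex in the variable $S$. Given $\rho_i$, consider its tangent
\[ y_i(r):=U(\rho_i)+\big(S(r)-S(\rho_i)\big)\int_0^{\rho_i}m, \]
and let $\rho_{i+1}$ be the first $r>\rho_i$ at which $U(r)=2y_i(r)$. If there is none, set $\rho_{i+1}=\infty$ and stop. Then $U(\rho_{i+1})\ge2U(\rho_i)$ and, by convexity,
\begin{equation}\label{f.tang}
y_i\le U\le2y_i\ \text{ between $\rho_i$ and $\rho_{i+1}$},\qquad U\ge2y_i\ \text{ beyond }\rho_{i+1}.
\end{equation}

Between $\rho_i$ and $\rho_{i+1}$, use $y=y_i$ as the variable. Let $u=\psi_1/\zeta$, so that $\psi_R=\zeta\,(u-u(R))$. By \eqref{f.eps} and \eqref{f.tang},
\begin{equation}\label{f.osc}
|u(y)-u(y')|\le2\e\sqrt y/\zeta(y)\qquad\text{for }y\le y'\le2y.
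\end{equation}
As $\zeta$ is increasing and convex in $y$, the function $4y\,d\zeta/dy-\zeta$ is increasing. Let $\rho_i^*$ be the first point of $[\rho_i,\rho_{i+1}]$ at which it is non-negative, or $\rho_{i+1}$ if there is none.

Between $\rho_i$ and $\rho_i^*$, we have $\zeta(y)/\zeta(y')\le(y/y')^{1/4}$ for $y'\le y$. Sum \eqref{f.osc} along $y,y/2,y/4,\dots$, stopped at the left end point. This gives
\[ |\psi_{\rho_i}|\le2\e\sqrt y\,\sum_{n\ge0}2^{-n/4}. \]
Between $\rho_i^*$ and $\rho_{i+1}$, convexity gives $\zeta(y')\ge\zeta(y)\,y'/(4y)$ for $y'\ge y$. Sum \eqref{f.osc} along $y,2y,4y,\dots$, stopped at the right end point. This gives
\[ |\psi_{\rho_{i+1}}|\le8\e\sqrt y\,\sum_{n\ge0}2^{-n/2}. \]
If $\rho_{i+1}=\infty$, then $y\to\infty$ by \eqref{f.tang}, and the same sum shows that $u$ has a limit at infinity, which defines the corrector $\psi_\infty$.

Set $\alpha_{2i}:=\rho_i$, $\alpha_{2i+1}:=\rho_i^*$, $\psi^{2i}:=\psi_{\rho_i}$ and $\psi^{2i+1}:=\psi_{\rho_{i+1}}$. Let $q^n$ be the function $q$ attached to $\psi^n$. Below $\alpha_n$, we use $\psi^n=\psi_{\alpha_n}+\psi^n(\alpha_n)\,\zeta/\zeta(\alpha_n)$ and \eqref{f.eps}. With \eqref{f.comp}, we obtain, whenever $\alpha_n<\infty$ and $r\le\alpha_{n+1}$,
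\begin{equation}\label{f.corr}
|\psi^n(r)|\le c\,\e\sqrt{U(r\vee\alpha_n)},\qquad|U_{q^n}(r)-DU(r)|\le c\,\e\,U(r\vee\alpha_n).
\end{equation}

\subsection{Estimating the errors}

Let $T^0:=0$ and $T^n:=T_{\alpha_n}$ for $n\ge1$, with $T_\infty=\infty$. Set
\[ Q_s:=U(r_s)+\sum_{n:\,T^n\le s}U(\alpha_n). \]
We claim that, for every stopping time $\tau\le t$,
\begin{equation}\label{f.Q}
\E_\p Q_\tau\le c\,\big(t+U(\rho_0)\big).
\end{equation}
The term $U(r_\tau)$ and the terms $n=0,1$ are handled by optional stopping, as in \eqref{f.hit}. For $n\in\{2i,2i+1\}$ with $i\ge1$, let $j$ be the indicator of $[\rho_{i-1},\rho_{i+1})$. Then $U_j(|\p|)=0$, and $U_j(\alpha_n)=U(\alpha_n)-y_{i-1}(\alpha_n)\ge U(\alpha_n)/2$ by \eqref{f.tang}. So \eqref{f.hit} gives
\[ U(\alpha_n)\,\P_\p(T^n\le t)\le2\,\E_\p\int_0^t\mathbf 1_{\{\rho_{i-1}\le r_s<\rho_{i+1}\}}\,ds. \]
The sum over $n\ge2$ is at most $8t$, which proves \eqref{f.Q}.

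Let $\M^n_s=\x_s+\psi^n(r_s)\Theta_s$, and consider the continuous local martingale
\[ \M_s:=\sum_{n:\,T^n\le s}\big(\M^n_{s\wedge T^{n+1}}-\M^n_{T^n}\big). \]
Let $A$ be the trace of its bracket. Since $U(\alpha_{n+4})\ge2U(\alpha_n)$, the first bound in \eqref{f.corr} gives
\begin{equation}\label{f.err}
|\x_t-\M_t|\le c\,\e\Big(\sqrt{U(r_t)}+\sum_{n:\,T^n\le t}\sqrt{U(\alpha_n)}\Big)\le c\,\e\sqrt{Q_t}.
\end{equation}
For $\tau=t\wedge T_R$ with $R>\rho_0$, It\^o's formula on each interval $[T^n,T^{n+1}]$ gives
\[ \E_\p[A_\tau-D\tau]=\E_\p\sum_{n:\,T^n\le\tau}\Big[(U_{q^n}-DU)(r_{\tau\wedge T^{n+1}})-(U_{q^n}-DU)(r_{T^n})\Big]. \]
By the second bound in \eqref{f.corr}, the absolute value of this is at most $c\,\e\,\E_\p Q_\tau$. Using \eqref{f.Q} and letting $R\to\infty$, we find that $\E_\p|\M_t|^2=\E_\p A_t$ differs from $Dt$ by at most $c\,\e\,(t+U(\rho_0))$. With \eqref{f.err} and \eqref{f.Q}, this yields
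\[ \big|\E_\p|\x_t|^2-Dt\big|\le c\,\e\,\big(t+U(\rho_0)\big). \]
Divide by $t$, let $t\to\infty$, and then let $\e\to0$.\fin

\bigskip
\centerline{\bf REFERENCES}
\small
\begin{description}
\item[{[A]}] Angst J. {\it Trends to equilibrium for a class of relativistic diffusions.} arXiv:1106.5867, 2011.
\item[{[AF]}] Angst J., Franchi J. {\it Central limit theorem for a class of relativistic diffusions.} J. Math. Phys., vol. 48, 2007; arXiv:math/0702481.
\item[{[Be]}] B\'ethencourt L. {\it Stable limit theorems for additive functionals of one-dimensional diffusion processes.} arXiv:2104.06027, 2021.
\item[{[BGT]}] Bingham N.H., Goldie C.M., Teugels J.L. {\it Regular Variation.} Cambridge University Press, 1987.
\item[{[Bh]}] Bhattacharya R.N. {\it On the functional central limit theorem and the law of the iterated logarithm for Markov processes.} Z. Wahrsch. Verw. Gebiete, vol. 60, p.185--201, 1982.
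\item[{[BRZ]}] Brown A., Rosenthal J.S., Zhou Q. {\it Markov chain CLTs: resolving open problems.} arXiv:2609.07819, 2026.
\item[{[CCG]}] Cattiaux P., Chafa\"\i\ D., Guillin A. {\it Central limit theorems for additive functionals of ergodic Markov diffusions processes.} ALEA, vol. 9, 2012; arXiv:1104.2198.
\item[{[CEF]}] Cerutti M.C., Escauriaza L., Fabes E.B. {\it Uniqueness for some diffusions with discontinuous coefficients.} Ann. Probab., vol. 19, p.525--537, 1991.
\item[{[CNP]}] Cattiaux P., Nasreddine E., Puel M. {\it Diffusion limit for kinetic Fokker--Planck equation with heavy tails equilibria: the critical case.} Kinet. Relat. Models, vol. 12, 2019.
\item[{[DH]}] Dunkel J., H\"anggi P. {\it Theory of relativistic Brownian motion: the $(1+1)$-dimensional case.} Phys. Rev. E, vol. 71, 016124, 2005.
\item[{[DMR]}] Debbasch F., Mallick K., Rivet J.P. {\it Relativistic Ornstein--Uhlenbeck process.} J. Stat. Phys., vol. 88, p.945, 1997.
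\item[{[EK]}] Ethier S.N., Kurtz T.G. {\it Markov Processes: Characterization and Convergence.} Wiley, 1986.
\item[{[FT]}] Fournier N., Tardif C. {\it Anomalous diffusion for multi-dimensional critical kinetic Fokker--Planck equations.} Ann. Probab., vol. 48, 2020; arXiv:1812.06806.
\item[{[HL]}] H\"opfner R., L\"ocherbach E. {\it Limit theorems for null recurrent Markov processes.} Mem. Amer. Math. Soc., vol. 161, 2003.
\item[{[KKM]}] Kulinich G., Kushnirenko S., Mishura Y. {\it Asymptotic Analysis of Unstable Solutions of Stochastic Differential Equations.} Springer, 2020.
\item[{[Kr]}] Krylov N.V. {\it Controlled Diffusion Processes.} Springer, 1980.
\item[{[KV]}] Kipnis C., Varadhan S.R.S. {\it Central limit theorem for additive functionals of reversible Markov processes and applications to simple exclusions.} Comm. Math. Phys., vol. 104, p.1--19, 1986.
\item[{[PU]}] Peligrad M., Utev S. {\it On the invariance principle for reversible Markov chains.} arXiv:2207.13758, 2022.
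\item[{[RY]}] Revuz D., Yor M. {\it Continuous Martingales and Brownian Motion.} Springer, 1999.
\item[{[Z]}] Zettl A. {\it Sturm--Liouville Theory.} American Mathematical Society, 2005.
\end{description}

\end{document}
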